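\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\ang}[1]{\left\langle{#1}\right\rangle}

\title[Groups of type $E_6$, $E_7$, $E_8$ split by a quadratic extension]{Good reduction of groups of type $E_6$, $E_7$, $E_8$ split by a quadratic extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the groups of type $E_6$, $E_7$ and $E_8$ that split over a quadratic extension of a two-dimensional global field of characteristic not $2$ or $3$. We prove for these groups the conjectures on the finiteness of forms with good reduction and on the finiteness of the genus.
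\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a finitely generated field, and let $V$ be a \emph{divisorial} set of places of $K$, that is, the set of discrete valuations given by the prime divisors of a normal model of $K$ of finite type over $\Z$. A semisimple $K$-group $G$ has \emph{good reduction} at $v\in V$ if $G_{K_v}$ extends to a reductive group scheme over the valuation ring of the completion $K_v$. It is conjectured that $G$ has only finitely many $K$-forms with good reduction at every $v\in V$, provided that $\on{char}K$ does not divide the order of the Weyl group; see \cite[Conjecture 5.7]{RR}.

After global fields, the first case to consider is that of a \emph{two-dimensional global field}: the function field of a curve over a number field, or of a surface over a finite field. For such fields, V. Chernousov, A. Rapinchuk and I. Rapinchuk \cite{CRR19} proved the conjecture for spinor groups of quadratic forms, for several families of unitary groups, and in type $G_2$. Their method is to describe the groups by quadratic forms, and then to use the Milnor conjecture and the finiteness of unramified cohomology.

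We say that $G$ is \emph{quadratically split} if it splits over some separable extension of degree at most $2$. These groups, first studied by B. Weisfeiler \cite{Weis}, are the analogue over an arbitrary field of the real semisimple groups. Over two-dimensional global fields, the conjecture is known for quadratically split groups of type $A$, $B$, $C$ and $G_2$ by \cite{CRR19}, of type $F_4$ by \cite{CRR24}, and of type $D$ (in characteristic zero) by recent work of I. Rapinchuk \cite{Rap}. Types $E_6$, $E_7$ and $E_8$ are left open in \cite[\S 1]{Rap}. The same paper raises the problem of classifying quadratically split groups by invariants.

In this paper we settle the three remaining types. The quadratic extension is allowed to vary with the group, and $K$ may be formally real.

\begin{thm}\label{finiteness}
Let $K$ be a two-dimensional global field with $\on{char}K\neq 2,3$, and let $V$ be a divisorial set of places of $K$. Up to isomorphism, there are only finitely many quadratically split $K$-groups of type $E_6$, $E_7$ or $E_8$ with good reduction at every $v\in V$.
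\end{thm}

Together with the results just cited, this proves the conjecture for all quadratically split absolutely almost simple groups over function fields of curves over number fields. Our methods do not apply to groups that are not quadratically split.

Theorem \ref{finiteness} rests on a criterion for the triviality of torsors. If $G$ is absolutely almost simple and simply connected, and $E$ is a $G$-torsor, we write $r(E)\in H^3(K,\Q/\Z(2))$ for its Rost invariant.

\begin{thm}\label{rost}
Let $K$ be either
\begin{enumerate}[label=(\alph*)]
\item\label{cd3} a field with $\on{char}K\neq 2,3$ and $\on{cd}_2K\leq 3$, or
\item\label{curve} the function field of a curve over a number field.
\end{enumerate}
Let $G$ be a quadratically split simply connected $K$-group of type $E_\ell$, where $\ell\in\{6,7,8\}$, and let $E$ be a $G$-torsor. If $\ell=8$, assume that $E$ becomes trivial over a tower of quadratic extensions. Then $E$ is trivial if and only if $r(E)=0$ and $E$ is trivial over every real closure of $K$.
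\end{thm}

For quasi-split groups of type $E_6$ and $E_7$, the Rost invariant has trivial kernel over every field, by work of S. Garibaldi \cite{Gar} and Chernousov \cite{Che}. To compare two non-split groups, however, one needs the statement for a non-split, and possibly anisotropic, group $G$. For classical groups, results of this kind may be found in \cite{PP} and \cite{Pre}.

A quadratically split group $G$ of type $E_\ell$ has a Tits algebra $A(G)$. It is Brauer equivalent to a quaternion algebra, and it is split unless $\ell=7$. In Definition \ref{rho} we use the Rost invariant to attach to $G$ a class $\rho(G)\in H^3(K,\Z/2)/(K^{\times}\cup[A(G)])$.

\begin{thm}\label{classification}
Let $K$ be as in Theorem \ref{rost}, and let $G$ and $G'$ be quadratically split simply connected $K$-groups of type $E_\ell$. Then $G\cong G'$ if and only if the following conditions hold:
\begin{enumerate}[label=(\roman*)]
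\item $G$ and $G'$ have the same quasi-split inner form, and $[A(G)]=[A(G')]$;
\item $\rho(G)=\rho(G')$;
\item $G$ and $G'$ are isomorphic over every real closure of $K$.
\end{enumerate}
\end{thm}

As in \cite{Weis} and \cite{Che}, we begin by reducing the structure group of $E$ to a maximal torus $T$ split by a quadratic extension. We then observe that, modulo $2$, the root lattices $E_\ell$ and $A_\ell$ are isometric as bilinear spaces. This lets us attach to every $T$-torsor a hermitian form of rank $\ell+1$, although $G$ need not have a subgroup of type $A_\ell$. In Proposition \ref{positive} we use this form to show that a $T$-torsor with trivial Rost invariant becomes trivial in $G$, as long as the $T$-torsor itself is trivial over all real closures.

Over a real field it remains to find a reduction to $T$ with this property. We do this first over completions, by Bruhat--Tits theory (which was applied to Hasse principles by P. Gille \cite{GilBT}), and then globally, by approximation along the real locus of the curve. The second step is an elementary relative of the approximation theorems of C. Scheiderer \cite{Sch} and of O. Benoist and O. Wittenberg \cite{BW}.

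In the last section we give two further applications: the finiteness of the genus, and a Hasse principle with respect to the places of the field of constants.

\section{Preliminaries on hermitian forms and the Rost invariant}
In Sections 2, 3 and 4, $F$ is an infinite field with $\on{char}F\neq2,3$, and $L=F(\sqrt a)$ is a quadratic field extension. We write $\sigma$ for the non-trivial automorphism of $L/F$, and we set $N:=N_{L/F}(L^{\times})$. We call $x\in F^{\times}/N$ \emph{positive} if $x>0$ at every ordering of $F$ at which $a<0$.

\subsection{Hermitian forms}
A hermitian form $h=\ang{b_1,\dots,b_m}$ over $L/F$ has a determinant $\det h\in F^{\times}/N$. By a theorem of Jacobson, $h$ is determined by the quadratic form $q_h=\ang{1,-a}\otimes\ang{b_1,\dots,b_m}$; see \cite[Chapter 10, \S 1]{Scharlau}. If $h$ and $h'$ have the same rank and determinant, then $q_{h'}-q_h\in I^3F$, and we set
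\[e(h,h'):=e_3(q_{h'}-q_h)\in H^3(F,\Z/2),\]
where $e_3$ is the Arason invariant. If $h$ has rank $2m$ and $x\in F^{\times}$, then
\begin{equation}\label{scaling}
e(h,xh)=(a)\cup(x)\cup((-1)^m\det h).
\end{equation}

\begin{lemma}\label{hermitian}
Assume that $\on{cd}_2F(\sqrt{-1})\leq3$. Let $h$ and $h'$ be diagonal hermitian forms of the same rank and determinant, such that the quotients of corresponding entries are positive. If $e(h,h')=0$, then $h\cong h'$.
\end{lemma}

\begin{proof}
By the Milnor conjecture and the Arason--Pfister Hauptsatz we have $I^4F(\sqrt{-1})=0$, hence $I^4F$ is torsion-free; see \cite[\S 35]{EKM}. The class $q_{h'}-q_h$ lies in $\ker e_3=I^4F$. All its signatures vanish, so it is torsion by Pfister's local-global principle. Therefore it is zero.
\end{proof}

The hypothesis on $F$ holds for all the fields of Theorem \ref{rost}.

\subsection{The Rost invariant}
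Let $G$ be a simply connected group of type $E_\ell$, with center $Z$. We refer to \cite{GMS} and \cite[\S 31]{KMRT} for the definition of $r$. By the Merkurjev--Suslin theorem, the $2$-torsion subgroup of $H^3(F,\Q/\Z(2))$ is $H^3(F,\Z/2)$. We will use the following properties.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Let $E$ and $E'$ be $G$-torsors. The torsor $\on{Isom}(E,E')$ under the twist of $G$ by $E$ has Rost invariant $r(E')-r(E)$; see \cite[Lemme 7]{GilRost}.
\item\label{R2} The set $H^1(F,\on{SU}(h))$ classifies hermitian forms $h'$ with the rank and determinant of $h$, and the Rost invariant of $h'$ is $e(h,h')$; see \cite[(29.19), (31.44)]{KMRT}. A subgroup of $G$ defined by a chain of simple roots has Rost multiplier $1$, because all roots have the same length.
\item\label{R3} The composition $H^1(F,Z)\to H^1(F,G)\xrightarrow{r}H^3(F,\Q/\Z(2))$ is zero if the Tits class of $G$ is zero. In type $E_7$ it is $(x)\mapsto(x)\cup[A(G)]$; see \cite{GQ}.
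\item\label{R4} If $G$ is split of type $E_6$ or $E_7$, then $r$ has trivial kernel; see \cite[Theorem 0.1]{Gar}.
\end{enumerate}

\section{Maximal tori split by a quadratic extension}\label{tori}
Let $G$ be a simply connected $F$-group of type $E_\ell$ which splits over $L$. The constructions of this section go back to \cite{Weis}. We give them in a form that can be used in families.

The Weil restriction of the variety of Borel subgroups of $G_L$ is rational, so there is a Borel subgroup $B$ of $G_L$ such that $B^-:=\sigma(B)$ is opposite to $B$. The intersection $B\cap B^-$ descends to a maximal $F$-torus $T$. Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots, numbered as in Bourbaki: $\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_\ell$ form a chain, and $\alpha_2$ is joined to $\alpha_4$. We identify roots with coroots.

We have $\sigma(\alpha_i)=-\alpha_{\delta(i)}$ for an automorphism $\delta$ of the Dynkin diagram, and the $*$-action of $\sigma$ is $-w_0\delta$. Hence $\delta=1$, unless $G$ is of inner type $E_6$. Let $I$ be the set of indices fixed by $\delta$. Thus $I=\{2,4\}$ in inner type $E_6$, and $I=\{1,\dots,\ell\}$ otherwise. The torus $T$ is the product of a quasi-trivial torus and of one copy of $R^{(1)}_{L/F}(\G_m)$ for each $i\in I$. It follows that
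\[H^1(F,T)=\Lambda\otimes F^{\times}/N,\qquad \Lambda:=\bigoplus_{i\in I}\Z\alpha_i,\]
where $v\otimes x$ is the class of the cocycle $\sigma\mapsto v(x)$.

We say that $\xi\in H^1(F,T)$ is \emph{positive} if its coordinates in one, hence every, basis of $\Lambda$ are positive. We denote by $E_\xi$ the $G$-torsor induced by $\xi$, and by $G_\xi$ the corresponding twist of $G$. The group $G_\xi$ contains $T$, and the $G_\xi$-torsor induced by $\eta\in H^1(F,T)$ is $\on{Isom}(E_\xi,E_{\xi+\eta})$.

\begin{lemma}\label{typeA}
Let $\beta_1,\dots,\beta_m$ be a chain of simple roots with indices in $I$, and let $H$ be the $F$-subgroup generated by the root subgroups of $\pm\beta_1,\dots,\pm\beta_m$.
\begin{enumerate}[label=(\alph*)]
\item\label{typeA1} We have $H=\on{SU}(\ang{p_0,\dots,p_m})$ for some $p_j\in F^{\times}$. The image of $\beta_j\otimes x$ in $H^1(F,H)$ is obtained by multiplying $p_{j-1}$ and $p_j$ by $x$.
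\item\label{typeA2} The twist of $H$ by $v\otimes x\in H^1(F,T)$ has the same description, with each ratio $p_j/p_{j-1}$ multiplied by $x^{(\beta_j,v)}$ modulo $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify $H_L$ with $\on{SL}_{m+1}$, so that $\beta_1,\dots,\beta_m$ are the usual simple roots of the diagonal torus. Since $\sigma(\beta_j)=-\beta_j$, the action of $\sigma$ is $g\mapsto d^{-1}(\bar g^{\,t})^{-1}d$ for a diagonal matrix $d$, where the bar denotes conjugation of the entries. The equation $\sigma^2=1$ says that the ratios of the entries of $d$ lie in $F$. After scaling, $d=\on{diag}(p_0,\dots,p_m)$ with $p_j\in F^{\times}$. Now \ref{typeA1} follows from the equality $\beta_j(x)=\on{diag}(1,\dots,x,x^{-1},\dots,1)$. For \ref{typeA2}, note that $v(x)$ acts on $H_L$ as conjugation by a diagonal matrix on which $\beta_j$ takes the value $x^{(\beta_j,v)}$.
\end{proof}

Now let $E$ be a right $G$-torsor which is trivial over $L$. Choose a big cell $\A^n_L\subseteq E_L/B$, and a section $s:\A^n_L\to E_L$ over it. We view $\A^{2n}_F=R_{L/F}(\A^n_L)$ as an open subvariety of $R_{L/F}(E_L/B)$. The map $e\mapsto eB$ induces an open immersion
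\begin{equation}\label{open}E/T\hookrightarrow R_{L/F}(E_L/B);\end{equation}
over $L$, it is the inclusion of the variety of pairs of opposite Borel subgroups.

\begin{lemma}\label{polynomials}
There are non-zero polynomials $\Phi$ and $\Phi_i$, $i\in I$, on $\A^{2n}_F$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item\label{poly1} If $y\in F^{2n}$ and $\Phi(y)\neq0$, then $\Phi_i(y)\neq 0$ for all $i\in I$, and $E\cong E_\xi$ for $\xi=\sum_{i\in I}\alpha_i\otimes\Phi_i(y)$.
\item\label{poly2} Let $F'/F$ be a field extension. A point $y\in(F')^{2n}$ lies in the image of $E(F')$ if and only if $\Phi(y)\neq0$ and every $\Phi_i(y)$ is a norm from $L\otimes_FF'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U^+$ and $U^-$ be the unipotent radicals of $B$ and $B^-$, and let $\varpi_1,\dots,\varpi_\ell$ be the fundamental weights. Since $G$ is simply connected, the function $u\tau u^-\mapsto\varpi_i(\tau)$ on $U^+TU^-$ extends to a regular function $\Delta_i$ on $G_L$, and $U^+TU^-$ is the locus where no $\Delta_i$ vanishes. Define $g(y)$ by $\sigma(s(y))=s(y)g(y)$, and set
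\[\Phi_i(y):=\Delta_i(g(y))\quad(1\leq i\leq \ell),\qquad \Phi:=\Phi_1\cdots\Phi_\ell.\]
These are polynomials on $\A^{2n}$ with coefficients in $L$. The locus $\Phi\neq0$ is the intersection of $\A^{2n}_F$ with the image of (\ref{open}), so it is not empty.

On this locus, write $g(y)=u\tau u^-$. From $\sigma(g(y))=g(y)^{-1}$ we obtain $\sigma(u)=(u^-)^{-1}$ and $\sigma(\tau)=\tau^{-1}$. The second equality gives $\sigma(\Phi_i)=\Phi_{\delta(i)}$, so $\Phi$ and the $\Phi_i$ with $i\in I$ have coefficients in $F$. The first gives $\sigma(s(y)u)=s(y)u\tau$. Thus the fiber of $E\to E/T$ at $y$ is the $T$-torsor defined by the cocycle $\tau=\prod\alpha_i(\Phi_i(y))$. This proves both assertions.
\end{proof}

\section{The hermitian form of a torsor}\label{form}
We keep the notation of Section \ref{tori}, and we assume for the moment that $G$ is not of inner type $E_6$. Consider the two chains
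\[(\beta_1,\dots,\beta_{\ell-1}):=(\alpha_1,\alpha_3,\alpha_4,\dots,\alpha_\ell),\qquad(\alpha_3,\alpha_4,\alpha_2).\]
By Lemma \ref{typeA}, they define subgroups $\on{SU}(\varphi)$ and $\on{SU}(\psi)$ of $G$, where $\varphi=\ang{1,b_1,\dots,b_{\ell-1}}$ and $\psi$ has rank $4$. We set $b_\ell:=-\det\psi$.

The vectors
\[v_j:=\beta_1+\dots+\beta_j\quad(1\leq j<\ell),\qquad v_\ell:=\alpha_2+\alpha_3\]
form a basis of $\Lambda$. We have $(v_\ell,\beta_1)=-1$, $(v_\ell,\beta_2)=2$, $(v_\ell,\beta_3)=-2$, and $(v_\ell,\beta_j)=0$ for $j>3$. In particular, $(v_\ell,v_j)$ is odd for $j<\ell$, while $(v_\ell,v_\ell)=4$.

For $\xi=\sum_{j=1}^{\ell}v_j\otimes x_j\in H^1(F,T)$, we define
\[\varphi_\xi:=\ang{x_1\cdots x_\ell,\ b_1x_1,\dots,b_{\ell-1}x_{\ell-1}},\qquad h_\xi:=\varphi_\xi\perp\ang{b_\ell x_\ell}.\]
We number the entries of $h_\xi$ from $0$ to $\ell$. Adding $v_j\otimes x$ to $\xi$ multiplies the entries $0$ and $j$ by $x$, so $\det h_\xi$ does not depend on $\xi$. By Lemma \ref{typeA}\ref{typeA2}, the twists by $\xi$ of our two subgroups are $\on{SU}(\varphi_\xi)$ and $\on{SU}(\psi_\xi)$, where
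\begin{equation}\label{detpsi}
\det\psi_\xi=\det\psi\cdot\prod_{j=1}^{\ell}x_j^{(\alpha_2+\alpha_3,v_j)}=-b_\ell x_1\cdots x_{\ell-1}\in F^{\times}/N.
\end{equation}
By Lemma \ref{typeA}\ref{typeA1}, the image of $v_\ell\otimes x$ in $H^1(F,\on{SU}(\psi_\xi))$ is $x\psi_\xi$.

\begin{lemma}\label{formula}
Let $\xi\in H^1(F,T)$ and $x\in F^{\times}$. Then:
\begin{enumerate}[label=(\alph*)]
\item\label{formula1} $e(\psi_\xi,x\psi_\xi)=e(h_\xi,h_{\xi+v_\ell\otimes x})$;
\item\label{formula2} $r(E_\xi)=e(h_0,h_\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{formula1} The form $h_{\xi+v_\ell\otimes x}$ is obtained from $h_\xi$ by multiplying by $x$ a binary subform of determinant $b_\ell x_1\cdots x_{\ell-1}$. By (\ref{scaling}) and (\ref{detpsi}), both sides are equal to $(a)\cup(x)\cup(-b_\ell x_1\cdots x_{\ell-1})$.

\ref{formula2} Write $\xi=\eta+v_\ell\otimes x_\ell$. The class $\eta$ comes from the diagonal torus of $\on{SU}(\varphi)$, so \ref{R2} gives $r(E_\eta)=e(\varphi_0,\varphi_\eta)=e(h_0,h_\eta)$. By \ref{R1}, \ref{R2} and \ref{formula1},
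\[r(E_\xi)-r(E_\eta)=e(\psi_\eta,x_\ell\psi_\eta)=e(h_\eta,h_\xi).\qedhere\]
\end{proof}

We now allow $G$ to be of inner type $E_6$ again.

\begin{prop}\label{positive}
Assume that $\on{cd}_2F(\sqrt{-1})\leq3$. If $\xi\in H^1(F,T)$ is positive and $r(E_\xi)=0$, then $E_\xi$ is trivial.
\end{prop}

\begin{proof}
If $G$ is of inner type $E_6$, then $\xi$ comes from the diagonal torus of the special unitary group defined by the chain $(\alpha_2,\alpha_4)$. It is already trivial in this group, by \ref{R2} and Lemma \ref{hermitian}.

In the other cases, write $\xi=\sum v_j\otimes x_j$. By Lemma \ref{formula}\ref{formula2} and Lemma \ref{hermitian}, we have $h_\xi\cong h_0$. We claim that there is a class $\xi''$ with last coordinate $1$ such that
\[E_{\xi''}\cong E_\xi,\qquad h_{\xi''}\cong h_\xi.\]

We may assume that $x_\ell\notin N$. Since $h_0$ represents $b_\ell$, so does $h_\xi$, say
\[b_\ell=s+b_\ell x_\ell N_{L/F}(w),\]
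where $w\in L$ and $s$ is a value of $\varphi_\xi$. We have $s\neq0$, because $x_\ell\notin N$. Choose a diagonalization $\varphi_\xi\cong\ang{s,s_1,\dots,s_{\ell-1}}$, and set
\[\xi':=\sum_{j<\ell}v_j\otimes(s_j/b_j)+v_\ell\otimes x_\ell.\]
Comparing determinants, we see that the entry $0$ of $\varphi_{\xi'}$ is $s$ modulo $N$. Thus $\varphi_{\xi'}\cong\varphi_\xi$ and $h_{\xi'}\cong h_\xi$. The class $\xi'-\xi$ comes from the diagonal torus of $\on{SU}(\varphi_\xi)\subseteq G_\xi$, and its image in $H^1(F,\on{SU}(\varphi_\xi))$ is $\varphi_{\xi'}$. Therefore $E_{\xi'}\cong E_\xi$.

Set $\xi'':=\xi'+v_\ell\otimes x_\ell$. Its last coordinate is $1$ modulo $N$. The binary form $\ang{s,b_\ell x_\ell}$ represents $b_\ell$, so it is isometric to $\ang{sx_\ell,b_\ell}$. Hence $h_{\xi''}\cong h_{\xi'}$, and Lemma \ref{formula}\ref{formula1} gives $e(\psi_{\xi'},x_\ell\psi_{\xi'})=0$. The class $\xi'$ need not be positive, but $x_\ell$ is. By Lemma \ref{hermitian} we have $x_\ell\psi_{\xi'}\cong\psi_{\xi'}$. This means that $v_\ell\otimes x_\ell$ becomes trivial in $\on{SU}(\psi_{\xi'})\subseteq G_{\xi'}$, and so $E_{\xi''}\cong E_{\xi'}$. The claim is proved.

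We now have $\varphi_{\xi''}\perp\ang{b_\ell}\cong\varphi_0\perp\ang{b_\ell}$, hence $\varphi_{\xi''}\cong\varphi_0$ by Witt cancellation. The class $\xi''$ comes from the diagonal torus of $\on{SU}(\varphi)$, and we have just shown that it is trivial in this group. We conclude that $E_\xi\cong E_{\xi''}$ is trivial.
\end{proof}

\begin{cor}\label{nonreal}
Assume that $\on{cd}_2F\leq3$. If a $G$-torsor $E$ is trivial over $L$ and $r(E)=0$, then $E$ is trivial.
\end{cor}

\begin{proof}
By Lemma \ref{polynomials}\ref{poly1} we have $E\cong E_\xi$ for some $\xi$. Since $F$ has no orderings, $\xi$ is positive, and Proposition \ref{positive} applies.
\end{proof}

\section{Local-global principle over fields of Laurent series}
The completions of the function field of a curve over a number field at closed points have the form $\kappa((t))$, where $\kappa$ is a number field. For these fields we will need the following result, in which $G$ is not assumed to be quadratically split.

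\begin{prop}\label{laurent}
Let $\kappa$ be a number field, let $G$ be a simply connected group of type $E_\ell$ over $\kappa((t))$, and let $E$ be a $G$-torsor. If $E$ is trivial over $\kappa_w((t))$ for every place $w$ of $\kappa$, then $E$ is trivial.
\end{prop}

We first recall some Bruhat--Tits theory, for an arbitrary field $\kappa$ of characteristic zero; see \cite[\S 4.6, \S 5]{BT2} and \cite[\S 3]{BT3}. Let $F=\kappa((t))$, let $\tilde F$ be its maximal unramified extension, and let $\Gamma=\on{Gal}(\tilde F/F)=\on{Gal}(\bar\kappa/\kappa)$. By Steinberg's theorem, $H^1(F,G)=H^1(\Gamma,G(\tilde F))$.

Let $\mathcal D$ be the local Dynkin diagram of $G_{\tilde F}$. By the type of a facet of the building of $G_{\tilde F}$ we mean the set of types of its vertices, which is a non-empty subset of $\mathcal D$. The group $G(\tilde F)$ preserves types, and it is transitive on the facets of each type. The group $\Gamma$ acts on the building and on $\mathcal D$; a facet is \emph{stable} if it is preserved by $\Gamma$. A stable facet $\mathfrak f$ has a parahoric stabilizer $P_{\mathfrak f}\subseteq G(\tilde F)$, whose reductive quotient is a connected $\kappa$-group $M_{\mathfrak f}$. The following hold:
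\begin{enumerate}[label=(BT\arabic*)]
\item\label{BT1} stable facets exist, and $G(F)$ is transitive on the maximal ones;
\item\label{BT2} the stable facets having $\mathfrak f$ as a face correspond to the parabolic $\kappa$-subgroups of $M_{\mathfrak f}$, compatibly with types;
\item\label{BT3} the map $H^1(\Gamma,P_{\mathfrak f})\to H^1(\kappa,M_{\mathfrak f})$ is bijective.
\end{enumerate}
The diagram $\mathcal D$, the parahoric group schemes and their reductive quotients are compatible with extensions $\kappa((t))\subseteq\kappa'((t))$.

Let $\Theta(G)$ be the type of the maximal stable facets. A face of a facet is determined by its type, so \ref{BT1} implies that any two stable facets of the same type are conjugate under $G(F)$. Equivalently,
\begin{equation}\label{kernel}
H^1(\kappa,M_{\mathfrak f})=H^1(\Gamma,P_{\mathfrak f})\to H^1(F,G)\quad\text{has trivial kernel.}
\end{equation}

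\begin{proof}[Proof of Proposition \ref{laurent}]
Let $G'$ be the twist of $G$ by $E$. It has the same building as $G$, with a twisted action of $\Gamma$, and the same action of $\Gamma$ on $\mathcal D$. We use a subscript $w$ for base change to $\kappa_w((t))$. By assumption $\Theta(G_w)=\Theta(G'_w)$, so the $\Gamma$-stable set $\theta:=\Theta(G)\cup\Theta(G')$ is contained in $\Theta(G_w)$ for every $w$.

Let $\mathfrak f$ be a maximal stable facet for $G$. For every $w$, it is a face of a maximal stable facet for $G_w$, and hence of a stable facet of type $\theta$. By \ref{BT2}, the variety of parabolic subgroups of $M_{\mathfrak f}$ of the corresponding type has a $\kappa_w$-point for every $w$. Projective homogeneous varieties satisfy the Hasse principle \cite[Satz 4.3.3]{Har}, so this variety has a $\kappa$-point. The maximality of $\mathfrak f$ gives $\theta=\Theta(G)$. By symmetry, $\Theta(G')=\Theta(G)$.

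It follows that some $G(\tilde F)$-conjugate of $\mathfrak f$ is stable under the twisted action. Thus $E$ is represented by a cocycle with values in $P_{\mathfrak f}$. Let $\zeta\in H^1(\kappa,M_{\mathfrak f})$ be its class. By (\ref{kernel}), applied to every $\kappa_w$, the class $\zeta$ is everywhere locally trivial. In view of \ref{BT3}, it suffices to show that $M:=M_{\mathfrak f}$ satisfies the Hasse principle.

Choose an alcove having $\mathfrak f$ as a face, and an apartment containing it. After composition with an element of $P_{\mathfrak f}$, every $\gamma\in\Gamma$ preserves both. It then acts on the apartment by the affine map determined by its action on $\mathcal D$, and the linear part of this map gives its action on the based root datum of $M$. Therefore $\Gamma$ acts on the center $Z(\hat M)$ of the dual group through a subgroup $\Gamma_0$ of $\on{Aut}(\mathcal D)$. In our cases $\on{Aut}(\mathcal D)$ embeds in $S_3$, so the Sylow subgroups of $\Gamma_0$ are cyclic.

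By Chebotarev's theorem, an everywhere locally trivial class in $H^1(\kappa,Z(\hat M))$ is inflated from $\Gamma_0$ and vanishes on all its cyclic subgroups. Hence it is zero. The locally trivial classes in $H^1(\kappa,M)$ are dual to those in $H^1(\kappa,Z(\hat M))$, by \cite[\S 4.2]{Kot} and the Hasse principle for simply connected groups \cite[Theorem 6.6]{PR}. We conclude that $\zeta$ is trivial.
\end{proof}

\section{Approximation along the real locus}\label{real}
Let $K$ be the function field of a curve over a number field, and let $C$ be the smooth projective $\Q$-curve with function field $K$. We do not require $C$ to be geometrically connected, so the compact $1$-manifold $C(\R)$ accounts for all real places of the field of constants. We will use the Artin--Lang theorem in the following form: if finitely many elements of $K^{\times}$ have given signs at some ordering of $K$, then they have these signs on a non-empty open subset of $C(\R)$.

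\begin{prop}\label{approximation}
Let $L=K(\sqrt a)$, $G$ and $T$ be as in Section \ref{tori}, with $F=K$. Let $E$ be a $G$-torsor which is trivial over $L$, over every real closure of $K$, and over the completion $K_P$ at every closed point $P$ of $C$. Then $E\cong E_\xi$ for some positive $\xi\in H^1(K,T)$.
\end{prop}

\begin{proof}
Choose a non-empty affine open subset $U\subseteq C$ on which $a$ is a unit, and over which all the data of Lemma \ref{polynomials} spread out. The set of $x\in U(\R)$ such that $E_x(\R)=\emptyset$ is semialgebraic. By assumption it contains no point above the generic point of $C$, so it is countable, hence finite. After shrinking $U$ we may assume that this set is empty, and that every connected component of $U(\R)$ is an open interval. Set
\[S:=C\setminus U,\qquad\Omega:=\{x\in U(\R):a(x)<0\}.\]
Then $\Omega$ is a finite union of components of $U(\R)$. If $\Omega$ is empty, every class is positive and we are done by Lemma \ref{polynomials}\ref{poly1}. Assume that $\Omega\neq\emptyset$, and consider the open set
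\[O:=\{(x,y)\in\Omega\times\R^{2n}:\Phi(x,y)\neq0,\ \Phi_i(x,y)>0\text{ for all }i\in I\}.\]
By Lemma \ref{polynomials}\ref{poly1} and the Artin--Lang theorem, it is enough to find $y\in K^{2n}$ which is regular on $\Omega$ and satisfies $(x,y(x))\in O$ for all $x\in\Omega$.

We first show that every fiber $O_x$ is non-empty and connected. Since $G_x$ is simply connected, $G_x(\R)$ is connected, and so is $E_x(\R)$. By (\ref{open}), the image of $E_x(\R)$ in the complex manifold $(E_{x,\C}/B_x)(\C)$ is a connected open set. By Lemma \ref{polynomials}\ref{poly2}, applied over $\R$, the set $O_x$ is the intersection of this image with the big cell. The complement of the big cell is a proper closed analytic subset, so its removal leaves a non-empty connected set.

It follows that any two points of $O$ above distinct points $x_1,x_2$ of a component of $\Omega$ lie on a continuous section over $[x_1,x_2]$. Indeed, since $O$ is open, they lie on a piecewise constant section with finitely many jumps, all in the interior of the interval. At each jump, join the two values by a path in the fiber. By compactness this path lies in all nearby fibers, so it may be traversed over a short interval.

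Next, we solve the problem near $S$. For $P\in S$, the set $E(K_P)$ is Zariski dense in $E_{K_P}$. By Lemma \ref{polynomials}\ref{poly2}, there is $y_P\in K_P^{2n}$ such that $\Phi(y_P)\neq0$ and the $\Phi_i(y_P)$ are norms from $L\otimes_KK_P$. These conditions are open in the $P$-adic topology.

Choose $f\in K$ whose set of poles is $S$, and set $\pi:=(1+f^2)^{-1}$. The function $\pi$ is regular on $C(\R)$, vanishes on $S$, and is positive on $U(\R)$. Let $P_\infty$ be a pole of $\pi$. It lies in $U$ and has no real point above it. By strong approximation, there is $y_0\in K^{2n}$, with poles only in $S\cup\{P_\infty\}$, which satisfies the above conditions at every $P\in S$. Each half-branch of $C(\R)$ at a point above $P$ defines an ordering of $K_P$, and norms are positive at this ordering when $a$ is negative. Therefore $(x,y_0(x))\in O$ for all $x\in\Omega$ close enough to $S(\R)$.

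We deduce that $O\to\Omega$ has a continuous section $\gamma$ which agrees with $y_0$ outside a compact subset of $\Omega$. Choose $m$ so large that, for $\Psi=\Phi$ and for every $\Psi=\Phi_i$, all coefficients of the polynomial
\begin{equation}\label{error}
\frac{\Psi(y_0+\pi^mz)}{\Psi(y_0)}-1\in K[z_1,\dots,z_{2n}]
\end{equation}
vanish on $S$. The function $z_0:=\pi^{-m}(\gamma-y_0)$, extended by zero outside $\Omega$, is continuous on $C(\R)$. Choose an open neighborhood $W$ of $S(\R)$ on which $z_0=0$, and on which the polynomials (\ref{error}) are defined and have absolute value less than $1$ whenever $|z|\leq1$.

The $\Q$-algebra of functions in $K$ which are regular on $C(\R)$ separates the points of $C(\R)$: for a projective embedding of $C$, it contains the functions $X_iX_j/\sum X_l^2$. By the Stone--Weierstrass theorem, for every $0<\varepsilon\leq1$ there is $z\in K^{2n}$, regular on $C(\R)$, such that $|z-z_0|<\varepsilon$ on $C(\R)$. Set $y:=y_0+\pi^mz$. On $\Omega\cap W$, each $\Psi(y)$ has the sign of $\Psi(y_0)$, so $(x,y(x))\in O$. The set $\Omega\setminus W$ is compact, and on it $|y-\gamma|<\varepsilon$. For small $\varepsilon$ we thus have $(x,y(x))\in O$ there as well.
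\end{proof}

\section{Proofs of Theorem \ref{rost} and Theorem \ref{classification}}

\begin{proof}[Proof of Theorem \ref{rost}]
The conditions are clearly necessary. Assume that they hold. By Lang's theorem we may suppose that $K$ is infinite.

We first treat the case when a single quadratic extension $L/K$ splits $G$ and trivializes $E$. In case \ref{cd3}, this is Corollary \ref{nonreal}. In case \ref{curve}, let $P$ be a closed point of $C$, write $K_P=\kappa((t))$, and let $w$ be a place of $\kappa$. We claim that $E$ is trivial over $\kappa_w((t))$. This is clear if $L$ embeds in $\kappa_w((t))$ over $K$, so assume that it does not. If $w$ is finite, then $\on{cd}_2\kappa_w((t))=3$, and Corollary \ref{nonreal} applies. If $w$ is archimedean, then $\kappa_w((t))$ has virtual cohomological dimension $1$. Over such a field of characteristic zero, a torsor under a connected linear group is trivial as soon as it is trivial over all real closures \cite{Sch}. Each of these contains a real closure of $K$, and the claim follows.

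By Proposition \ref{laurent}, $E$ is trivial over $K_P$ for every $P$. By Proposition \ref{approximation}, $E\cong E_\xi$ for a positive class $\xi$. By Proposition \ref{positive}, $E$ is trivial.

In general, let $L/K$ be an extension of degree at most $2$ which splits $G$. It suffices to show that $E_L$ is trivial. If $\ell\leq7$, this follows from \ref{R4}. If $\ell=8$, choose a tower of quadratic extensions $L=L_0\subset\dots\subset L_m$ such that $E$ is trivial over $L_m$. All the hypotheses of the theorem pass to $L_j$, and $G$ is split over every $L_j$. By the first case, if $E$ is trivial over $L_{j+1}$, then it is trivial over $L_j$. We conclude by descending induction.
\end{proof}

We now define the invariant $\rho$. Let $G$ be a quadratically split simply connected $K$-group of type $E_\ell$. If $\ell=6$, the Tits class of $G$ is killed by $2$ and by $3$, so it is zero. For $\ell=6,8$, we let $G_0$ be the quasi-split inner form of $G$.

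If $\ell=7$, then $A(G)$ is Brauer equivalent to a quaternion algebra $Q$. In the split group, embed $\on{SL}_2$ diagonally in the subgroup $\on{SL}_2^3$ defined by $\alpha_2,\alpha_5,\alpha_7$. This identifies the center of $\on{SL}_2$ with that of the whole group, and so induces an embedding of $\on{PGL}_2$ in the adjoint group. We let $G_0$ be the twist of the split group by the $\on{PGL}_2$-torsor of $Q$.

In all cases $G$ is an inner form of $G_0$ with the same Tits class, so it is the twist of $G_0$ by some $G_0$-torsor $E$.

\begin{lemma}\label{quasisplit}
If $G$ is quasi-split over an extension $F$ of $K$, then $E_F$ is trivial.
\end{lemma}

\begin{proof}
The Tits class vanishes over $F$, so $G_{0,F}$ is quasi-split. Only one class of adjoint torsors gives a quasi-split twist \cite[(31.6)]{KMRT}, hence $E_F$ comes from the center of $G_{0,F}$. The center is contained in a quasi-trivial maximal torus, and the claim follows from Hilbert's Theorem 90.
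\end{proof}

In particular $2r(E)=0$, that is, $r(E)\in H^3(K,\Z/2)$. The torsor $E$ is unique up to automorphisms of $G_0$, which preserve $r$, and up to the action of $H^1(K,Z)$. By \ref{R1} and \ref{R3}, the following definition does not depend on the choice of $E$.

\begin{defin}\label{rho}
We let $\rho(G)$ be the class of $r(E)$ in $H^3(K,\Z/2)/(K^{\times}\cup[A(G)])$.
\end{defin}

\begin{proof}[Proof of Theorem \ref{classification}]
Only the sufficiency of the conditions needs proof. By (i), $G$ and $G'$ are twists of the same group $G_0$, by torsors $E$ and $E'$. By (ii) and \ref{R3}, we may modify $E'$ by a class in $H^1(K,Z)$ so that $r(E')=r(E)$. Then $G'$ is the twist of $G$ by $D:=\on{Isom}(E,E')$, and $r(D)=0$. By Lemma \ref{quasisplit}, $D$ is trivial over a compositum of two extensions of degree at most $2$.

Let $R$ be a real closure of $K$. By (iii), the adjoint torsor induced by $D_R$ is trivial. For $\ell=6$, we use here that every real form has an outer automorphism defined over $R$, namely a Chevalley involution \cite{Ada}. Thus $D_R$ comes from a class $z\in H^1(R,Z)$. If $\ell\neq7$, this group is zero. If $\ell=7$ and $A(G)_R$ is not split, then $z=0$ by \ref{R3}, because $r(D)=0$. If $\ell=7$ and $A(G)_R$ is split, then $G_R$ has rank $7$ or $3$. In both cases the vertex $\alpha_7$ is circled in the Tits index, so $Z$ lies in a split torus. Hence $D_R$ is always trivial.

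By Theorem \ref{rost}, $D$ is trivial, and so $G\cong G'$.
\end{proof}

\section{Proof of Theorem \ref{finiteness}}
Let $K$ and $V$ be as in Theorem \ref{finiteness}. Shrinking the model of $K$ only enlarges the set of groups under consideration. The divisor class group of the model is finitely generated \cite{Kahn}, so we may assume that the model is the spectrum of a factorial ring in which $6$ is invertible. For $v\in V$ with residue field $\kappa(v)$, let $\partial_v:H^i(K,\Z/2)\to H^{i-1}(\kappa(v),\Z/2)$ be the residue map. By \cite{CRR19}, the groups
\[H^i(K,\Z/2)_V:=\bigcap_{v\in V}\ker\partial_v\]
are finite for $i=1,2,3$.

\begin{lemma}\label{unramified}
Let $G$ be a quadratically split simply connected group of type $E_\ell$ with good reduction at every $v\in V$. Then $[A(G)]\in H^2(K,\Z/2)_V$, and $\rho(G)$ is represented by an element of $H^3(K,\Z/2)_V$.
\end{lemma}

\begin{proof}
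Let $v\in V$, and let $\mathcal G$ be a reductive model of $G_{K_v}$, with special fiber $\bar G$. The Tits class of $\mathcal G$ restricts to those of $G_{K_v}$ and of $\bar G$. Hence $[A(G)]$ is unramified at $v$; we write $A_v$ for its reduction.

Let $X$ be the scheme of Borel subgroups of $\mathcal G$, and let $\bar X$ be its special fiber. The valuation $v$ extends to $K_v(X)$, with ramification index $1$ and residue field $\kappa(v)(\bar X)$. Let $E$ be as in Definition \ref{rho}. By Lemma \ref{quasisplit}, $r(E)$ vanishes over $K_v(X)$, so $\partial_vr(E)$ lies in the kernel of
\[\on{Br}(\kappa(v))\to\on{Br}(\kappa(v)(\bar X)).\]
This kernel consists of the Tits algebras of $\bar G$ attached to Galois-invariant weights \cite{MT}. Its $2$-torsion subgroup is therefore generated by $A_v$. We obtain $\partial_vr(E)=n_vA_v$, where $n_v\in\{0,1\}$ may be taken to be zero for almost all $v$.

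Choose $f\in K^{\times}$ such that $v(f)=n_v$ for every $v\in V$. Then $r(E)-(f)\cup[A(G)]$ represents $\rho(G)$, and all its residues vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
Good reduction is preserved by central isogenies, so we may restrict to simply connected groups. The function field of a surface over a finite field has cohomological $2$-dimension $3$, so Theorem \ref{classification} applies to $K$ in all cases. We show that each invariant occurring there takes finitely many values on the groups $G$ in question.

The quasi-split inner form of $G$ is determined by a class in $H^1(K,\Z/2)$. This class lies in $H^1(K,\Z/2)_V$, because the Dynkin scheme of a reductive model is \'etale. The invariants $[A(G)]$ and $\rho(G)$ take finitely many values by Lemma \ref{unramified}.

It remains to consider the real closures, so we may assume that $\on{char}K=0$. Let $C$ be as in Section \ref{real}. The set $V$ contains the valuations at all closed points of a non-empty open subset $U\subseteq C$. Diagonalize the Killing form of $G$, and let $s_G(x)$ be its signature at $x$; this is defined for all but finitely many $x\in U(\R)$. At a closed point of $U$, the Killing form of a reductive model is unimodular, so $s_G$ takes the same value on both sides of every real point above it. Thus $s_G$ is constant on each of the finitely many components of $U(\R)$. Since $|s_G|\leq248$, there are finitely many possibilities for $s_G$.

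If $s_G=s_{G'}$, then by the Artin--Lang theorem the two Killing forms have the same signature at every ordering of $K$. The real forms of a given type $E_\ell$ are distinguished by the signature of the Killing form, so $G$ and $G'$ are isomorphic over every real closure. The conclusion follows from Theorem \ref{classification}.
\end{proof}

\section{The genus and the Hasse principle}
The \emph{genus} of an absolutely almost simple $K$-group $G$ is the set of isomorphism classes of inner forms of $G$ which have the same isomorphism classes of maximal $K$-tori as $G$. It is conjectured to be finite when $K$ is finitely generated of good characteristic \cite[Conjecture 8.10]{RR}.

\begin{cor}
Let $K$ be a two-dimensional global field with $\on{char}K\neq2,3$. Every quadratically split $K$-group of type $E_6$, $E_7$ or $E_8$ has finite genus.
\end{cor}

\begin{proof}
Let $G$ be such a group, and let $G'$ be in its genus. By Section \ref{tori}, $G$ has a maximal torus split by a quadratic extension. Hence so does $G'$, and $G'$ is quadratically split. Choose a divisorial set $V$ on which $G$ has good reduction. By \cite[Theorem 1.1]{CRR24}, good reduction at a discrete valuation with finitely generated residue field passes from $G$ to every group in its genus. We conclude by Theorem \ref{finiteness}.
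\end{proof}

For groups defined over the field of constants, the following Hasse principle was studied in \cite{GilBT} and \cite{PP}.

\begin{cor}
Let $k$ be a number field, let $X$ be a geometrically integral $k$-curve, and let $G$ and $E$ be as in Theorem \ref{rost}, with $K=k(X)$. If $E$ is trivial over $k_v(X)$ for every place $v$ of $k$, then $E$ is trivial.
\end{cor}

\begin{proof}
By a theorem of K. Kato \cite[Theorem 0.8]{Kato}, the map
\[H^3(K,\Q/\Z(2))\to\prod_vH^3(k_v(X),\Q/\Z(2))\]
is injective, so $r(E)=0$. Every ordering of $K$ extends to $k_v(X)$ for some real place $v$. Thus $E$ has a point over a real closed field containing the corresponding real closure of $K$, and hence over that real closure. Now apply Theorem \ref{rost}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ada} J. Adams, \emph{The real Chevalley involution}, Compos. Math. \textbf{150} (2014), 2127--2142.

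\bibitem{BW} O. Benoist and O. Wittenberg, \emph{The tight approximation property}, J. reine angew. Math. \textbf{776} (2021), 151--200.

\bibitem{BT2} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES \textbf{60} (1984), 5--184.

\bibitem{BT3} F. Bruhat and J. Tits, \emph{Groupes alg\'ebriques sur un corps local III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{34} (1987), 671--698.

\bibitem{Che} V. Chernousov, \emph{The kernel of the Rost invariant, Serre's conjecture II and the Hasse principle for quasi-split groups ${}^{3,6}D_4$, $E_6$, $E_7$}, Math. Ann. \textbf{326} (2003), 297--330.

\bibitem{CRR19} V. Chernousov, A. Rapinchuk and I. Rapinchuk, \emph{Spinor groups with good reduction}, Compos. Math. \textbf{155} (2019), 484--527.

\bibitem{CRR24} V. Chernousov, A. Rapinchuk and I. Rapinchuk, \emph{Simple algebraic groups with the same maximal tori, weakly commensurable Zariski-dense subgroups, and good reduction}, Adv. Math. \textbf{438} (2024), 109437.

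\bibitem{EKM} R. Elman, N. Karpenko and A. Merkurjev, \emph{The algebraic and geometric theory of quadratic forms}, AMS Colloq. Publ. 56, 2008.

\bibitem{Gar} S. Garibaldi, \emph{The Rost invariant has trivial kernel for quasi-split groups of low rank}, Comment. Math. Helv. \textbf{76} (2001), 684--711.

\bibitem{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, \emph{Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, AMS, 2003.

\bibitem{GQ} S. Garibaldi and A. Qu\'eguiner-Mathieu, \emph{Restricting the Rost invariant to the center}, St. Petersburg Math. J. \textbf{19} (2008), 197--213.

\bibitem{GilBT} P. Gille, \emph{D\'ecomposition de Bruhat--Tits et principe de Hasse}, J. reine angew. Math. \textbf{518} (2000), 145--161.

\bibitem{GilRost} P. Gille, \emph{Invariants cohomologiques de Rost en caract\'eristique positive}, $K$-Theory \textbf{21} (2000), 57--100.

\bibitem{Har} G. Harder, \emph{Bericht \"uber neuere Resultate der Galoiskohomologie halbeinfacher Gruppen}, Jber. Deutsch. Math.-Verein. \textbf{70} (1967/68), 182--216.

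\bibitem{Kahn} B. Kahn, \emph{Sur le groupe des classes d'un sch\'ema arithm\'etique}, Bull. Soc. Math. France \textbf{134} (2006), 395--415.

\bibitem{Kato} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. reine angew. Math. \textbf{366} (1986), 142--183.

\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol, \emph{The book of involutions}, AMS Colloq. Publ. 44, 1998.

\bibitem{Kot} R. Kottwitz, \emph{Stable trace formula: cuspidal tempered terms}, Duke Math. J. \textbf{51} (1984), 611--650.

\bibitem{MT} A. Merkurjev and J.-P. Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. reine angew. Math. \textbf{461} (1995), 13--47.

\bibitem{PP} R. Parimala and R. Preeti, \emph{Hasse principle for classical groups over function fields of curves over number fields}, J. Number Theory \textbf{101} (2003), 151--184.

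\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{Pre} R. Preeti, \emph{Classification theorems for hermitian forms, the Rost kernel and Hasse principle over fields with $cd_2(k)\leq3$}, J. Algebra \textbf{385} (2013), 294--313.

\bibitem{RR} A. Rapinchuk and I. Rapinchuk, \emph{Linear algebraic groups with good reduction}, Res. Math. Sci. \textbf{7} (2020), Paper No. 28.

\bibitem{Rap} I. Rapinchuk, \emph{Simple algebraic groups with good reduction, the genus problem, and unramified cohomology}, arXiv:2611.11631 (2026).

\bibitem{Scharlau} W. Scharlau, \emph{Quadratic and Hermitian forms}, Grundlehren Math. Wiss. 270, Springer, 1985.

\bibitem{Sch} C. Scheiderer, \emph{Hasse principles and approximation theorems for homogeneous spaces over fields of virtual cohomological dimension one}, Invent. Math. \textbf{125} (1996), 307--365.

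\bibitem{Weis} B. Weisfeiler, \emph{Semisimple algebraic groups which are split over a quadratic extension}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{35} (1971), 56--71.

\end{thebibliography}

\end{document}
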